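\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\bQ}{\mathsf{Q}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Koszul complexes and the quantum limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}

The subject of this note is a module over a noncommutative polynomial ring
which A.~Okounkov attached in \cite{O} to the tilings of a polygon by rhombi.
Take a tileable polygon $\Omega$ whose $3D$ sides run cyclically through the
three directions of the triangular lattice, and give each tiling the weight
$q^{\text{volume}}$. The correlations of this model are computed from the
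inverse of the Kasteleyn matrix $\bK$.

In \cite{O}, this matrix is extended to an endomorphism of a graded module
over a deformation $\bA$ of $\C[x_1,x_2,x_3]$. Its kernel $\bQ$ is called the
\emph{quantum limit shape}. A companion module $\bQ^\sw$ contains the column
of $\bK^{-1}$ indexed by a white triangle $\sw$.

The main theorem of \cite{O} gives the minimal free resolutions of both
modules for generic $q$, in a range of degrees called stable. Their shape
depends on $D$ alone, and so the columns of $\bK^{-1}$ obey extra difference
equations whose order does not grow with $\Omega$. Our aim is a short proof of
this theorem.

\subsection{}

The original argument, which is the only one known to us, has four steps.
The Hilbert function and the surjectivity of $\bK$ are obtained by peeling
strips off the boundary. A long exact sequence then bounds the length of the
resolution. The generators are found by specializing to the commutative case,
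where $\bQ$ becomes a vector bundle on a line. Finally, the commutative
$\bQ^\sw$ has an unwanted linear relation. Its disappearance for generic $q$
is deduced from a decomposition into point modules along the coordinate axes,
which takes up Section~4 of \cite{O}.

\subsection{}

We keep $q$ fixed throughout. In stable degrees $\ge 3$, the Koszul complex of
$\bQ$ is the kernel of a surjection between two exact complexes, so it is
exact. The same goes for $\bQ^\sw$. This confines the problem to degrees
$\le 2$, where it comes down to counting the corners of $\Omega$ and to one
$2\times 2$ linear system.

Boundary strips, specialization, sheaves and point modules are not needed.
The word ``generic'' also becomes explicit. In particular, the resolution of
$\bQ$ is valid for every $q>0$, and that of $\bQ^\sw$ for every positive
$q\ne 1$.

\subsection{}

The modules and the theorem are Okounkov's. So are two ideas used below: to
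apply $\Tor$ to the sequence defining $\bQ$, and to identify the only possible
linear relation by applying $\bK$ to it; see Lemmas 4 and 3 of \cite{O}.

That multiplication by a linear form stays surjective once it is surjective is
a standard remark in work on the weak Lefschetz property
\cite[Proposition 2.1]{MMN}, a subject linked to tilings in \cite{CN}. Our
Lemma \ref{Lkos} is the usual bookkeeping of Castelnuovo--Mumford regularity,
compare \cite{EG}. The use of Koszul complexes to locate the syzygies of a
monomial module at the corners of its staircase is explained in \cite{MS}.

We rely on two outside results, both recalled below: Kasteleyn's determinant
formula and the description of minimal resolutions by $\Tor$. No result of
\cite{O} is assumed.

\section{The modules}

\subsection{}

Fix $q_{ij}\in\C^*$ with $q_{ii}=q_{ij}q_{ji}=1$. The algebra $\bA$ has
generators $x_1,x_2,x_3$ of degree $1$ and relations $x_jx_i=q_{ij}x_ix_j$.
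Inverting the generators gives an algebra $\bT$ with basis
$x^a=x_1^{a_1}x_2^{a_2}x_3^{a_3}$, $a\in\Z^3$. We set
$$
q=q_{12}\,q_{23}\,q_{31}\,,\qquad \ell=x_1+x_2+x_3\,,\qquad |a|=a_1+a_2+a_3\,.
$$

Picture $x^a$ as the unit cube $a+[0,1]^3$. The plane $t_1+t_2+t_3=2$ cuts the
cubes with $|a|=0$ and $|a|=1$ in triangles, called black and white,
respectively. A black triangle $b$ is adjacent to the white triangles $b+e_i$,
where $e_1,e_2,e_3$ is the standard basis. The vertices of the triangulation
are the points $c\in\Z^3$ with $|c|=2$. Around $c$ lie the white triangles
$c-e_i$ and the black triangles $c-e_i-e_j$, $i\ne j$.

\subsection{}

Let $\Omega$ be a simple polygon made of these triangles and tileable by
rhombi. As in \cite{O}, its sides take the three slopes in cyclic order, that
is, all its angles equal $2\pi/3$ or $5\pi/3$.\footnote{The opposite cyclic
order gives the angles $\pi/3$ and $4\pi/3$. Ours is the order used in
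\cite[Lemma 1]{O}, for which white sides shrink and black sides grow with the
degree.} It has $3D$ corners, where $D=\deg\Omega$.

Let $J\subset I\subset\bT$ be finite sums of bimodules $\bA x^a=x^a\bA$, with
$I$ generated in degrees $\le 0$, such that the monomials of degrees $0$ and
$1$ in $I/J$ are precisely the triangles of $\Omega$. Only nonnegative degrees
will concern us,\footnote{This loses nothing if each monomial of negative
degree in $I/J$ divides one of degree $0$, as can be arranged by enlarging
$J$. No nonzero element of negative degree is then killed by all $x_i$. So if
the kernel of $\bK$ vanishes in degree $0$, it vanishes in all lower degrees.}
and we put
$$
M=(I/J)_{\ge 0}\,,\qquad M^\sw=M/\bA x^\sw\,,
$$
where $\sw$ is a white triangle of $\Omega$. Both are generated in degree $0$.
The map $\bK f=f\ell$ is an endomorphism of each as a left $\bA$-module. Its
kernels on $M$ and $M^\sw$ are denoted by $\bQ$ and $\bQ^\sw$.

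\subsection{}

The map $\bK:M_0\to M_1$ is a weighted adjacency matrix of the triangles of
$\Omega$. Around a vertex $c$, with $m=x^{c-e_1-e_2-e_3}$, use the black
monomials $mx_i$ and the white monomials $mx_1x_2$, $mx_2x_3$, $mx_3x_1$. The
six weights are then $1,q_{12},1,q_{23},1,q_{31}$, with alternating product
$q$. For such weights on a simply connected domain, Kasteleyn's theorem
\cite{Kas,Ken} says that the determinant is a nonzero multiple of
$$
Z(q)=\sum_{\text{tilings}}q^{\text{volume}}\,.
$$
Thus $\bK:M_0\to M_1$ is bijective when $Z(q)\ne0$. In that case $\bQ_0=0$,
and $\bQ^\sw_0$ is spanned by $g=\bK^{-1}x^\sw$.

\subsection{The Koszul complex}\label{skos}

For $S\subset\{1,2,3\}$, let $x_S$ be the product of the $x_i$, $i\in S$, in
increasing order, and let $\varepsilon_S$ be a symbol of degree $|S|$. The
Koszul complex of a graded left $\bA$-module $N$ is
$C(N)=\bigoplus_S\varepsilon_S\otimes N$, with differential
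$$
\varepsilon_S\otimes f\ \mapsto\
\sum_{i\in S}\pm\,\varepsilon_{S\setminus i}\otimes
\big(x_{S\setminus i}^{-1}\,x_S\big)f
$$
and the usual signs. The factor in parentheses is a nonzero multiple of $x_i$.
The part of degree $d$ is
$$
C_d(N):\qquad 0\to N_{d-3}\to N_{d-2}^3\to N_{d-1}^3\to N_d\to 0\,.
$$

For a monomial module, this complex splits according to the multidegree
$c\in\Z^3$, and each summand involves only the eight cubes at $c$. Sorting
its terms by whether $i\in S$ presents the summand as the cone of a chain map
given by nonzero multiples of $x_i$. It is therefore exact if, near $c$, the
union of the cubes of $N$ is invariant along one of the coordinate axes.

For $N=\bA$ this applies to every $c\ne0$. So $C(\bA)$ is a free resolution of
the right module $\C$, and the homology of $C(N)$ is $\Tor_i(\C,N)$. Recall
that, for $N$ bounded below, $\dim\Tor_i(\C,N)_d$ is the number of generators
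of degree $d$ in the $i$th term of the minimal free resolution of $N$
\cite[Chapter 1]{PP}.

\subsection{The stable range}

\subsubsection{}

We call $n\ge1$ \emph{stable} if the following complexes are exact:
\begin{equation}\label{stab}
C_d(M)\ \text{ for } 3\le d\le n+1\,,\qquad\text{and}\qquad
M_0^3\to M_1^3\to M_2\to0\,.
\end{equation}
The bound is $n+1$ because $\bQ_n$ is the kernel of a map into $M_{n+1}$.

The stable range is described in two ways in \cite[Section 2.3.3]{O}, and
either one implies \eqref{stab}. The first is that the resolution of $I/J$ has
no generators in degrees $1,\dots,n+1$. Then $C_d(I/J)$ is exact in all these
degrees.

The second is that the sections of the union of cubes by the planes $|t|=i+2$,
$0\le i\le n$, keep the combinatorics of $\Omega$: as the plane rises, the
sides move parallel to themselves and the corners slide along coordinate
directions. Near each lattice point $c$ with $2\le|c|\le n+1$, the part of the
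solid above $\Omega$ is then invariant along some axis, and the cone argument
of Section \ref{skos} applies. For $|c|=2$, the chain map in that argument is
bijective except possibly on the monomial of degree $-1$. This still gives
exactness at $M_1^3$ and $M_2$.

\subsubsection{}

For $\bQ^\sw$, the stable range also requires $\sw$ to be far from the
boundary, so that the growing triangular hole stays inside the domain. In
formulas,
\begin{equation}\label{far}
\bA_d\to M_{d+1}\,,\quad f\mapsto fx^\sw\,,\qquad
\text{is injective for } d\le n\,.
\end{equation}
Then $C_d(M^\sw)=C_d(M)/C_{d-1}(\bA)$ for $d\le n+1$. Since $C_{d-1}(\bA)$ is
exact for $d\ge2$, the module $M^\sw$ satisfies \eqref{stab} as well.

\section{The resolutions}

\subsection{}

Let $H$ be the largest number of rows of triangles in $\Omega$, over the three
directions. We write $\bA(-i)$ for the free module with one generator, of
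degree $i$.

\begin{Theorem}\label{Th}
Let $n$ be stable and $Z(q)\ne0$. Up to generators of degree $>n$, the minimal
graded free resolution of $\bQ$ is
\begin{equation}\label{res}
0\to\bA(-2)^D\to\bA(-1)^D\to\bQ\to0\,.
\end{equation}
If moreover $\sw$ satisfies \eqref{far} and $q^k\ne1$ for $0<k<H$, then that
of $\bQ^\sw$ is
\begin{equation}\label{resw}
0\to\bA(-2)^D\to\bA\oplus\bA(-1)^{D-1}\to\bQ^\sw\to0\,.
\end{equation}
\end{Theorem}

Only finitely many values of $q$ are excluded, so this contains Theorem~1 of
\cite{O}. In the proof, $(N,R)$ stands for either $(M,\bQ)$ or
$(M^\sw,\bQ^\sw)$. We take $n\ge2$; for $n=1$ one stops the argument at
degree $1$.

\subsection{}

\begin{Lemma}\label{Lkos}
The map $\bK:N_d\to N_{d+1}$ is onto for all $d\ge0$. The complex $C_d(R)$ is
exact for $3\le d\le n$, and $R$ has no generators of degree $2$.
\end{Lemma}

\begin{proof}
By Kasteleyn's theorem $N_1=N_0\,\ell$, and hence
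$$
N_{d+1}=\bA_dN_1=\bA_dN_0\,\ell=N_d\,\ell\,.
$$
For $3\le d\le n$, we get a short exact sequence of complexes
$$
0\to C_d(R)\to C_d(N)\xrightarrow{\ \bK\ }C_{d+1}(N)\to0\,.
$$
The last two are exact by \eqref{stab}, so the first is exact too.

For $d=2$, the third complex is replaced by $C'=[N_1^3\to N_2^3\to N_3]$. In
the exact sequence
$$
H_1(C')\to H_0(C_2(R))\to H_0(C_2(N))\,,
$$
the outer terms vanish by \eqref{stab}. So $\Tor_0(\C,R)_2=0$.
\end{proof}

\subsection{}

The number $D$ enters through a single count.

\begin{Lemma}\label{Lcount}
$\dim M_1-\dim M_2=D$.
\end{Lemma}

\begin{proof}
Let $W$ and $B$ be the numbers of white and black triangles of $\Omega$ at a
vertex $c$, and let $\mu\in\{0,1\}$ be the dimension of the part of $M_2$ of
multidegree $c$. By \eqref{stab}, this part is the cokernel of a map
$\C^B\to\C^W$ which sends each black triangle to a combination of its
neighbors, with nonzero coefficients.

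At an interior vertex the map is the same as for $\bT$, so $\mu=1$. At a
boundary vertex the triangles form a chain, so the map has maximal rank and
$\mu=\max(W-B,0)$. Outside $\Omega$ all three numbers vanish. The cases are:
$$
\begin{array}{c|c|cc|c|cc}
 & \text{interior} & \multicolumn{2}{c|}{\text{side}} &
 \text{angle } 2\pi/3 & \multicolumn{2}{c}{\text{angle } 5\pi/3}\\ \hline
(W,B) & (3,3) & (2,1) & (1,2) & (1,1) & (3,2) & (2,3)\\
\mu & 1 & 1 & 0 & 0 & 1 & 0\\
2W-B-3\mu & 0 & 0 & 0 & 1 & 1 & 1
\end{array}
$$
Sum the last row over all $c$. Every triangle has three vertices and $\Omega$
has $3D$ corners, so
$$
6\dim M_1-3\dim M_0-3\dim M_2=3D\,.
$$
Since $\Omega$ is tileable, $\dim M_0=\dim M_1$, and the claim follows.
\end{proof}

\subsection{}

The next lemma is the only place where the condition $q^k\ne1$ is used.

\begin{Lemma}\label{Llin}
No nonzero $l\in\bA_1$ annihilates $g$ in $\bQ^\sw$.
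\end{Lemma}

\begin{proof}
Otherwise $lg=\lambda x^\sw$ in $M$ for some $\lambda\in\C$. Multiplying by
$\ell$ on the right gives $lx^\sw=\lambda x^\sw\ell$, an identity which holds
in $\bT$ by \eqref{far}. So $\lambda\ne0$, and we may take
$l=x^\sw\ell\,(x^\sw)^{-1}$ and $lg=x^\sw=g\ell$ in $M_1$.

View $g$ as an element of $\bT$ supported in $\Omega$, and write $g=x^\sw h$.
The last two equations imply:
\begin{quote}
$(*)$ \ if $a\ne0$ and $\sw+a$ is a white triangle of $\Omega$, then $x^a$
occurs neither in $h\ell$ nor in $\ell h$.
\end{quote}
As $x^\sw$ does occur in $g\ell$, some $x_i^{-1}$ occurs in $h$. Cyclic
permutations of the indices preserve $q$, so we may assume $i=3$.

Choose a black triangle $b$ in the support of $g$ with $b_3$ minimal. Then
$k=\sw_3-b_3$ satisfies $0<k<H$. At least one of $b+e_1$, $b+e_2$ lies in
$\Omega$, since otherwise $\Omega$ would have the angle $\pi/3$ at the vertex
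$b+e_1+e_2$. Call this white triangle $\sw+a$, so that $|a|=0$ and $a_3=-k$.

By minimality, $x^ax_3^{-1}$ does not occur in $h$. The terms of $h$ which
contribute to $x^a$ are therefore $\alpha\,x^ax_1^{-1}+\beta\,x^ax_2^{-1}$.
One of them comes from $b$, so $(\alpha,\beta)\ne(0,0)$. Since
$x_jx_ix_j^{-1}=q_{ij}x_i$, the two conditions in $(*)$ read
$$
\alpha+\beta=0\,,\qquad
q_{21}^{a_2}\,q_{31}^{a_3}\,\alpha+q_{12}^{a_1}\,q_{32}^{a_3}\,\beta=0\,.
$$
The ratio of the coefficients in the second equation is
$q_{12}^{-a_1-a_2}(q_{23}q_{31})^{a_3}=q^{-k}\ne1$. Hence $\alpha=\beta=0$, a
contradiction.
\end{proof}

\subsection{}

We can now prove Theorem \ref{Th}. By Lemma \ref{Lkos}, the dimension of $R_d$
is $r_d=\dim N_d-\dim N_{d+1}$. The Euler characteristic of the exact complex
$C_3(N)$ gives $r_2=2r_1-r_0$. By \eqref{far}, passing from $M$ to $M^\sw$
removes one monomial in degree $1$ and three in degree $2$. So Lemma
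\ref{Lcount} yields
$$
(r_0,r_1,r_2)=
\begin{cases}
(0,\ D,\ 2D)\,, & R=\bQ\,,\\
(1,\ D+2,\ 2D+3)\,, & R=\bQ^\sw\,.
\end{cases}
$$

Let $F_\bullet$ be the minimal resolution of $R$, and disregard generators of
degree $>n$. By Lemma \ref{Lkos}, all $F_i$ are generated in degrees $\le2$,
and $F_0$ in degrees $\le1$. Since $\dim\bA_1g=3$ by Lemma \ref{Llin}, we find
$$
F_0=\bA(-1)^D\qquad\text{or}\qquad F_0=\bA\oplus\bA(-1)^{D-1}\,,
$$
respectively, and $F_0\to R$ is bijective in degrees $\le1$. So $F_1$ is
generated in degree $2$. By minimality, the generators of $F_i$ for $i\ge2$
have degree $\ge3$, and hence there are none. Finally, the rank of $F_1$ is
$\dim(F_0)_2-r_2$, that is,
$$
3D-2D=D\qquad\text{or}\qquad 6+3(D-1)-(2D+3)=D\,.
$$
This proves \eqref{res} and \eqref{resw}. \qed

\section{Outlook}

\subsection{}

There is little room to weaken the hypotheses. The resolution \eqref{res}
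forces $\bQ_0=0$, so it holds if and only if $Z(q)\ne0$. The two resolutions
together force $\dim\bQ^\sw_d-\dim\bQ_d=d+1$ for $d\le n$, which is equivalent
to \eqref{far}. In the commutative case $\ell g=0$ in $\bQ^\sw$, and
\eqref{resw} fails.

The range of degrees cannot be extended in general either. The regular hexagon
with side $s$ corresponds to $\bA/(x_1^{2s},x_2^{2s},x_3^{2s})$, with degrees
lowered by $3s-2$. Here $n=s$ is stable, while $\dim\bQ_{s+1}$ is smaller by
$3$ than \eqref{res} would predict.

\subsection{}

Sides of length zero may be allowed. They produce corners with angle $4\pi/3$,
where $W=B=2$ and $2W-B-3\mu=2$. If each of these is counted as two corners,
Theorem \ref{Th} and its proof are unchanged.

\subsection{}

Our argument gives the shape of the resolutions and does not compute the
matrices in them. For the way such matrices change when the sides of $\Omega$
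move, and for the link with discrete Painlev\'e equations, see
\cite[Section 5]{O} and \cite{OR}.

\end{document}
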